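\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{FUNCTIONAL DETERMINANTS WITH ZERO MODES\\ ON INFINITE INTERVALS, WITH OR WITHOUT A GAP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The boundary perturbation method for extracting zero modes from a functional determinant is extended to all Sturm--Liouville systems with finitely many negative modes, on any finite or infinite interval. Neither a spectral gap nor an asymptotic form for the coefficients is assumed. We obtain a closed formula for any number of zero modes and find exactly when it is independent of the regularisation. For division by the small eigenvalues this is so if and only if there is a gap. For the collective coordinate constraint it is so if and only if an explicit integral of the zero modes is bounded. Both conditions fail for instantons between sufficiently flat minima, and we show how the regulator should then be chosen.
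\end{abstract}
\maketitle

\section{Introduction}

Gaussian path integrals lead to functional determinants, and in one dimension these can be read off from the solutions of a homogeneous differential equation. This was discovered by Gel'fand and Yaglom \cite{gy} and put in general form by Forman \cite{For}. If the integral describes fluctuations about an instanton, the operator has zero modes which must first be removed. McKane and Tarlie \cite{mt} did this by perturbing the boundary conditions and dividing by the resulting small eigenvalue. They left open whether the outcome depends on the regularisation, and noted that an infinite interval requires a further cut-off.

Compact intervals are now well understood. Kirsten and McKane \cite{km} recovered the formulae for one zero mode by contour integration. Falco, Fedorenko and Gruzberg \cite{ffg} allowed several zero modes, for matrix Schr\"odinger operators with Dirichlet or twisted conditions. Scalar problems with singular endpoints and discrete spectrum have also been treated \cite{les,fps}.

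Instantons, however, usually live on an infinite interval, where the standard formulae \cite{col,dk} rely on a mass gap. The gap is absent for flat minima, for Goldstone directions and in scale invariant theories. These cases have been handled individually, for instance by rescaling the operator or inserting a weight \cite{afs,sy}. Recently Aziz, Geng, Sch\"afer and \"Unsal \cite{agsu} evaluated the determinant in a symmetric Dirichlet box for one scalar operator whose zero mode lies at the edge of the continuum. We know of no general formula without a gap, and of no criterion which says when the choice of box matters.

In this paper we supply both. The only spectral assumption is that there are finitely many negative modes. The determinant in a large box, with the zero modes $\Psi$ extracted, is found to be
\begin{equation}\label{main}
{\det}'L\;\simeq\; g\,\det\ip{\Psi}{\Psi}\,\det W .
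\end{equation}
Here $W$ is the Wronskian matrix of the remaining solutions which are small at one end, and $g$ is an explicit factor which depends only on the walls. Theorem 1 gives conditions on the box under which (\ref{main}) holds. Theorem 2 gives necessary and sufficient conditions for the box to be irrelevant. The answer to the question of Ref.~\cite{mt} is thus positive on compact intervals and in the presence of a gap, but negative in general.

Two of our tools are classical. One is Hartman's theory of principal solutions \cite{har,cgn}. The other is to cut the interval and rejoin the pieces through a finite matrix, as in Krein's resolvent formula and in the gluing formulae for determinants \cite{bfk}, which have been applied to cylindrical ends in Ref.~\cite{mm}.

Section II exhibits the dependence on the box in an example. In section III we write every regularisation as a boundary perturbation of one fixed matrix, and in section IV we prove the two theorems. Section V contains applications and section VI some closing remarks.

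\section{A one-component example}

Consider, on the real line,
\begin{equation}\label{ex}
L=-\frac{d^2}{dt^2}+\frac{\ddot\psi}{\psi},\qquad \psi(t)=(1+t^2)^{(1-2\nu)/4},\qquad \nu>0 .
\end{equation}
The zero mode $\psi$ behaves as $|t|^{1/2-\nu}$, and the continuous spectrum starts at zero. An instanton between minima of the form $x^{2n}$, $n\ge2$, has tails of this type with $\nu=\frac12+\frac{n}{n-1}$. The operator of Ref.~\cite{agsu} is the case $\nu=\frac52$.

Place Dirichlet walls at $a<0<b$, and put $y(t)=\int_0^t\psi^{-2}$, $\eps_-=-1/y(a)$ and $\eps_+=1/y(b)$. The Gel'fand--Yaglom determinant is the value at $b$ of the solution with $u(a)=0$, $\dot u(a)=1$. It equals
\begin{equation}\label{exdet}
\Delta=g\,(\eps_-+\eps_+),\qquad g=\frac{\psi(a)\psi(b)}{\eps_-\eps_+}\sim\frac{(|a|b)^{\nu+1/2}}{4\nu^2}.
\end{equation}
The small numbers $\eps_\pm$ play the part of the boundary perturbation of Ref.~\cite{mt}.

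A collective coordinate restricts the fluctuations to be orthogonal to $\psi$, which replaces $\Delta$ by $\Delta^\psi=\Delta\ip{\psi}{L^{-1}\psi}$. Let $m(t)=\int_0^t\psi^2$. The substitution $u=\psi\phi$ turns $Lu=\psi$ into $\psi^2\dot\phi=\bar m-m$, where $\bar m$ is the mean of $m$ with respect to $dy$. Hence $\ip{\psi}{L^{-1}\psi}=\int(m-\bar m)^2dy$. Let $\bar m_\pm$ be the means over $[0,b]$ and $[a,0]$, and $S_\pm$ the integrals of $(m-\bar m_\pm)^2dy$ over these intervals. Splitting the variance gives the exact result
\begin{equation}\label{exsplit}
\Delta^\psi/g=(\bar m_+-\bar m_-)^2+(\eps_-+\eps_+)(S_-+S_+).
\end{equation}

Suppose that $\nu>1$, so that $\Gamma=\int_{-\infty}^\infty\psi^2$ is finite. Then $\bar m_+-\bar m_-\to\Gamma$ and $\eps_\pm S_\pm\to0$. If $\nu>2$ the $S_\pm$ are bounded, and $\Delta^\psi/g\to\Gamma^2$ however the walls recede.

If $1<\nu<2$, inserting $m(\infty)-m(t)\sim t^{2-2\nu}/(2\nu-2)$ and $dy\sim t^{2\nu-1}dt$ gives $S_+\sim b^{4-2\nu}/[8(2-\nu)]$. The limit is still $\Gamma^2$ for symmetric boxes. But along $b^{4-2\nu}=s|a|^{2\nu}$, with $s>0$ fixed, the cross term $\eps_-S_+$ survives:
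\begin{equation}\label{anom}
\Delta^\psi/g\to\Gamma^2+\frac{\nu s}{4(2-\nu)} .
\end{equation}
So every value from $\Gamma^2$ upwards can be produced by moving the walls, although the zero mode is normalisable. The error is the product of a small quantity, the leakage through one wall, and a large one, the response of the opposite tail. We shall see that this mechanism is general.

\section{The regularisation of the boundaries}

Let $I=(\alpha,\beta)$ be any interval, and let
\begin{equation}
L=w^{-1}\Big(-\frac{d}{dt}P\frac{d}{dt}+Q\Big),
\end{equation}
where $w,P,Q$ are continuous Hermitian $r\times r$ matrices on $I$, with $w,P>0$. First-derivative terms in a self-adjoint operator can be absorbed into $w$, $P$ and $Q$ by a change of frame. We assume throughout that the number of negative Dirichlet eigenvalues on $[a,b]\subset I$ is bounded independently of $a$ and $b$.

We write $\ip{u}{h}=\int_a^bu^\dagger wh\,dt$, with a subscript $I$ if the integral is over all of $I$. We also write $\bm u$ for the column $(u,P\dot u)$, and $\{u,h\}=u^\dagger P\dot h-(P\dot u)^\dagger h$ for the Wronskian.

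On a box $[a,b]$ we impose self-adjoint conditions ${\cal B}u\equiv M\bm u(a)+N\bm u(b)=0$. If the columns of $H$ are $2r$ independent solutions of $Lu=0$, we set
\begin{equation}\label{Delta}
\Delta=\det({\cal B}H)/\det\bm H(a).
\end{equation}
Forman's theorem \cite{For,km} states that $\det L/\det\hat L=\Delta/\hat\Delta$ for operators which share $w$, $P$ and the boundary conditions. It is therefore enough to study $\Delta$. There are two usual ways to extract $k$ zero modes from it:
\begin{equation}
\Delta'=\frac{\Delta}{\lambda_1\cdots\lambda_k},\qquad
\Delta^\theta=\Delta\,\det\ip{\theta}{L^{-1}\theta}.
\end{equation}
In the first, the $\lambda_j$ are the $k$ eigenvalues of smallest modulus. The second arises when the constraints $\ip{\theta_j}{u}=0$, $j=1,\dots,k$, are inserted as delta functions in the Gaussian integral.

\subsection{Zero modes and admissible walls}

By our assumption there are no pairs of conjugate points near $\alpha$ or near $\beta$. Hartman's theorem \cite{har,cgn} then provides $r\times r$ \emph{principal} solutions $X_-$ and $X_+$ of $LX=0$ with the following properties. They satisfy $\{X_\pm,X_\pm\}=0$ and are invertible on $(\alpha,c_-]$ and $[c_+,\beta)$ respectively, for some $c_-<c_+$. The matrices
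\begin{equation}
\Sigma_-(t)=\int_t^{c_-}(X_-^\dagger PX_-)^{-1},\qquad
\Sigma_+(t)=\int_{c_+}^t(X_+^\dagger PX_+)^{-1}
\end{equation}
have inverses which tend to zero at $\alpha$ and $\beta$ respectively. Each $X_\pm$ is unique up to a constant invertible right factor. Principal solutions vanish at a regular endpoint, and decay at a massive one.

Conjugate points are isolated, so we may choose $c_\pm$ such that the Dirichlet problem on $I_0=[c_-,c_+]$ has no zero eigenvalue. The functions $Z_\pm=X_\pm\Sigma_\pm$ are also solutions, with $Z_\pm(c_\pm)=0$ and $\{X_\pm,Z_\pm\}=\pm1$. All these solutions extend to the whole of $I$.

A \emph{zero mode} is a solution which is principal at both ends. It need not be normalisable. Let the $k$ columns of $\Psi$ be a basis of zero modes, and choose
\begin{equation}\label{W}
X_\pm=(\Psi,\Phi_\pm),\qquad W=\{\Phi_+,\Phi_-\}.
\end{equation}
The $(r-k)\times(r-k)$ matrix $W$ is invertible. Indeed, $W\xi=0$ implies $\{X_+,\Phi_-\xi\}=0$, so that $\Phi_-\xi$ is a zero mode and $\xi=0$. If $k=r$ we put $\det W=1$.

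Now take a box with $a<c_-$ and $b>c_+$. For any function $u$, write $\bm u=\bm X_\pm x_\pm+\bm Z_\pm z_\pm$ at the two walls, and let $x=(x_-,x_+)$ and $z=(z_-,z_+)$. Then
\begin{equation}
{\cal B}u=A_Zz+A_Xx,\qquad A_Z=(M\bm Z_-(a),N\bm Z_+(b)),
\end{equation}
with $A_X$ defined in the same way from $X_\pm$. If $A_Z$ is invertible, the boundary conditions read
\begin{equation}
z+Ex=0,\qquad E=A_Z^{-1}A_X .
\end{equation}
Green's identity is
\[
\ip{Lu}{h}-\ip{u}{Lh}=[\{u,h\}]_a^b=x(u)^\dagger z(h)-z(u)^\dagger x(h),
\]
so self-adjointness means that $E$ is Hermitian. Dirichlet walls correspond to
\begin{equation}
E=\eps\equiv{\rm diag}\,(\Sigma_-(a)^{-1},\Sigma_+(b)^{-1}),
\end{equation}
which is positive and tends to zero as the box grows.

We call a sequence of regularisations \emph{admissible} if $a\to\alpha$, $b\to\beta$, the operators on the boxes are invertible, and
\begin{equation}\label{adm}
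-\kappa\eps\le E\le\kappa\eps
\end{equation}
with $\kappa$ fixed. Some such restriction is needed, since a wall can be tuned to bind a zero mode of its own. The appendix gives a simple test under which Neumann, periodic, twisted and repulsive Robin conditions all satisfy (\ref{adm}).

Finally, let $H_-=(X_-,Z_-)$ and define
\begin{equation}\label{g}
g=(-1)^r\det A_Z/\det\bm H_- .
\end{equation}
Here $\det\bm H_-$ is constant. Evaluating it at $c_-$ shows that it has modulus one, and equals $(-1)^r$ for real solutions. In the real case Dirichlet walls therefore give $g=\det Z_-(a)\det Z_+(b)$.

\subsection{The determinant and the Green's function}

Let $X$ be the $r\times2r$ matrix equal to $(X_-,0)$ on $[a,c_-]$, to $(0,X_+)$ on $[c_+,b]$, and to zero in between. Define $Z$ likewise. Let $F$ be the continuous function which equals $X$ outside $I_0$ and solves $LF=0$ inside.

For a continuous function $u$, let ${\cal K}u$ be the column with the two entries $-X_\pm(c_\pm)^\dagger[P\dot u]_{c_\pm}$, where the bracket denotes the jump. Then ${\cal K}Z=-1$, while
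\[
T\equiv{\cal K}F
\]
is a $2r\times2r$ matrix which does not depend on the box. It is Hermitian by Green's identity on $I_0$. A vector $\xi$ lies in $\ker T$ exactly when $F\xi$ is a zero mode. Hence the columns of the $2r\times k$ matrix $v$ defined by $Fv=\Psi$ are a basis of $\ker T$. By (\ref{W}), $v$ consists of the first $k$ columns of the unit matrix, repeated for the two ends.

Any solution is $u=Fx+Zz$, and ${\cal K}u=0$ gives $z=Tx$. Inserting $H=H_-$ in (\ref{Delta}) we find
\begin{equation}\label{detT}
\Delta/g=(-1)^r\det\big(z(H_-)+Ex(H_-)\big)=K_0\det(T+E),
\end{equation}
where $K_0$ does not depend on the box. Thus the choice of box enters $\Delta/g$ only through the perturbation $T\to T+E$.

The Green's function has a similar form. Let $G_0$ be the Dirichlet Green's operator on $I_0$. Let $G_{\rm out}$ have the kernel $X_+(s)\Sigma_+(\min(s,t))X_+(t)^\dagger$ on $[c_+,b]$, and the mirror image of this on $[a,c_-]$. Regard $Z$ and $F$ as maps from $\mathbb C^{2r}$ to functions on the box, so that $Z^\dagger f=\ip{Z}{f}$, and put
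\begin{equation}
G_E=G_0+G_{\rm out}-ZEZ^\dagger,\qquad F_E=F-ZE .
\end{equation}
The function $G_Ef$ solves $Lu=f$ on each of the three pieces and vanishes at $c_\pm$. It has $x=Z^\dagger f$ and $z=-Ex$, and so obeys the boundary conditions. So does $F_E$, and ${\cal K}F_E=T+E$. Green's identity on the three pieces gives ${\cal K}G_Ef=-F_E^\dagger f$. Cancelling the jumps, we obtain
\begin{equation}\label{res}
L^{-1}=G_E+F_E(T+E)^{-1}F_E^\dagger .
\end{equation}

We now separate the kernel of $T$. For small $E$, let $R$ be the inverse of the compression of $T+E$ to $(\ker T)^\perp$, extended by zero. It stays bounded as $E\to0$. Put
\begin{equation}
C=v^\dagger(E-ERE)v,\qquad \chi=F_E(v-REv),\qquad \tilde G=G_E+F_ERF_E^\dagger .
\end{equation}
The Schur complement formulae, applied to (\ref{detT}) and (\ref{res}), give the exact identities
\begin{equation}\label{schur}
\Delta=g\,\rho(E)\det C,\qquad L^{-1}=\tilde G+\chi C^{-1}\chi^\dagger ,
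\end{equation}
where $\rho$ is a rational function of $E$ alone, regular at $E=0$.

To find $\rho(0)$, let $E$ have the upper left block $E_-={\rm diag}(s1_k,0)$ and vanish elsewhere. Then $\det C=s^k+O(s^{k+1})$. The middle expression in (\ref{detT}) becomes
\[
(-1)^r\det\begin{pmatrix}E_-&1\\ \{X_+,X_-\}&\{X_+,Z_-\}\end{pmatrix}
=\det\big(\{X_+,X_-\}-\{X_+,Z_-\}E_-\big).
\]
Since $\{X_+,X_-\}={\rm diag}(0,W)$ and $\{\Psi,Z_-\}=-(1_k,0)$, the last matrix is block triangular with diagonal blocks $s1_k$ and $W$. Hence
\begin{equation}\label{rho}
\rho(0)=\det W .
\end{equation}

\section{General procedure}

The matrix $C$ in (\ref{schur}) is small, but without a gap $\tilde G$ is large. To compare the two, define
\begin{equation}\label{q}
q(f)=\ip{f}{G_{\rm out}f}=\int_{c_+}^bm_+^\dagger\dot\Sigma_+m_+\,dt+\int_a^{c_-}m_-^\dagger(-\dot\Sigma_-)m_-\,dt ,
\end{equation}
where $m_+(t)=\int_t^bX_+^\dagger wf$ and $m_-(t)=\int_a^tX_-^\dagger wf$. Three numbers control the limit:
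\begin{equation}
\ell=\|v^\dagger\eps v\|,\qquad
\gamma=\sup_{\|f\|=1}q(f),\qquad
\sigma(\theta)=\sum_{j=1}^kq(\theta_j).
\end{equation}
The first measures the leakage of the zero modes through the walls, and always tends to zero. The other two measure the response of the tails.

We say that $L$ has a \emph{gap} if $\gamma$ is bounded over all boxes. This is the usual notion. The Dirichlet Green's operator of the two outer pieces is $G_{\rm out}-Z\eps Z^\dagger$, which is at most $G_{\rm out}$ and tends to it on functions of compact support. So $\gamma$ is bounded exactly when the Dirichlet eigenvalues of these pieces stay away from zero.

The constraint functions $\theta=(\theta_1,\dots,\theta_k)$ are fixed and locally square integrable. We assume that the integral $\ip{\theta}{\Psi}_I$ converges at each end and is an invertible matrix. The customary choice is $\theta=\Psi$.

\begin{theorem}
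The following hold along any admissible sequence.

(i) If the zero modes are normalisable and $\ell\gamma\to0$, then
\begin{equation}\label{lim1}
\Delta'/g\to\det W\,\det\ip{\Psi}{\Psi}_I .
\end{equation}

(ii) If $\ell\,\sigma(\theta)\to0$, then
\begin{equation}\label{lim2}
\Delta^\theta/g\to\det W\,\big|\det\ip{\theta}{\Psi}_I\big|^2 .
\end{equation}
\end{theorem}

\begin{theorem}
Let $k\ge1$.

(i) $\Delta'/g$ has a finite limit along every admissible sequence if and only if $L$ has a gap. If it does, the zero modes are normalisable and the limit is (\ref{lim1}). If not, $|\Delta'/g|\to\infty$ along some sequence of Dirichlet boxes.

(ii) $\Delta^\theta/g$ has a finite limit along every admissible sequence if and only if $\sigma(\theta)$ is bounded over all boxes. If it is, the limit is (\ref{lim2}). If not, $|\Delta^\theta/g|\to\infty$ along some admissible sequence.
\end{theorem}

In particular, constraints of compact support always give (\ref{lim2}), with no further assumption on $L$ or on its zero modes.

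\subsection{Two estimates}

For a vector function $h$ and $\tau>c_+$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\Big|\Sigma_+(\tau)^{-1/2}\int_{c_+}^\tau\dot\Sigma_+h\,dt\Big|^2\le\int_{c_+}^\tau h^\dagger\dot\Sigma_+h\,dt .
\end{equation}
Integration by parts shows that $\int_{c_+}^bZ_+^\dagger wf=\int_{c_+}^b\dot\Sigma_+m_+$. Applying (\ref{cs}) with $\tau=b$, and its mirror image at the other end, we obtain
\begin{equation}\label{e1}
|\eps^{1/2}Z^\dagger f|^2\le q(f).
\end{equation}

Next, the contribution of $[c_+,b]$ to $F^\dagger f$ is $m_+(c_+)$. For $\tau<b$ we have
\[
m_+(c_+)=\Sigma_+(\tau)^{-1}\int_{c_+}^\tau\dot\Sigma_+m_+\,dt
+\Sigma_+(\tau)^{-1}\int_{c_+}^\tau\dot\Sigma_+\big(m_+(c_+)-m_+\big)dt .
\]
The first term is at most $\|\Sigma_+(\tau)^{-1}\|^{1/2}q(f)^{1/2}$ in modulus, and the second involves $f$ only on $[c_+,\tau]$. We may take $\tau$ as close to $\beta$ as we like, and argue similarly at $\alpha$. So for each $\delta>0$ there are a compact interval $I_\delta$ and a constant $K_\delta$ such that, in every box containing $I_\delta$,
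\begin{equation}\label{e2}
|F^\dagger f|\le\delta\,q(f)^{1/2}+K_\delta\|f\|_{I_\delta}.
\end{equation}

\subsection{Proof of Theorem 1}

By (\ref{adm}) we may write $E=\eps^{1/2}D\eps^{1/2}$ with $\|D\|\le\kappa$. Since $\|\eps^{1/2}v\|^2=\ell$, it follows that $\|Ev\|=O(\ell^{1/2})$ and $\|C\|=O(\ell)$.

Put $p(f)=q(f)+\|f\|^2_{I_1}$. Equations (\ref{e1}) and (\ref{e2}) give $|F_E^\dagger f|^2=O(p(f))$. Moreover $\chi-\Psi=-ZEv-F_EREv$. Hence, uniformly in $f$,
\begin{equation}\label{bounds}
|\ip{f}{\chi-\Psi}|^2=O(\ell\,p(f)),\qquad |\ip{f}{\tilde Gf}|=O(p(f)).
\end{equation}

For (i) we use $p(f)\le(1+\gamma)\|f\|^2$. Then $\|\chi-\Psi\|\to0$ and $\|\tilde G\|=O(1+\gamma)=o(1/\ell)$. The operator $\chi C^{-1}\chi^\dagger$ has $k$ non-zero eigenvalues $\mu_j$, which are those of $\ip{\chi}{\chi}^{1/2}C^{-1}\ip{\chi}{\chi}^{1/2}$. Their product is $\det\ip{\chi}{\chi}/\det C$, and each $|\mu_j|$ is at least a constant times $1/\ell$.

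By Weyl's inequalities, adding $\tilde G$ moves each eigenvalue by at most $\|\tilde G\|$. So $L^{-1}$ has $k$ eigenvalues $\mu_j(1+o(1))$, and all the others are $o(1/\ell)$. Therefore
\begin{equation}
\lambda_1\cdots\lambda_k=\frac{\det C}{\det\ip{\Psi}{\Psi}_I}\,(1+o(1)).
\end{equation}
Together with (\ref{schur}) and (\ref{rho}) this proves (\ref{lim1}).

For (ii), let $U=\ip{\theta}{\chi}$ and $S=\ip{\theta}{\tilde G\theta}$. By (\ref{bounds}) and polarisation, $U\to\ip{\theta}{\Psi}_I$ and $\|S\|=O(1+\sigma(\theta))$. From (\ref{schur}),
\begin{equation}\label{exact}
\Delta^\theta/g=\rho\,\det C\,\det(S+UC^{-1}U^\dagger)
=\rho\,|\det U|^2\det\big(1+CU^{-1}S(U^\dagger)^{-1}\big).
\end{equation}
Since $\|C\|\,\|S\|\to0$, this proves (\ref{lim2}).

\subsection{Proof of Theorem 2}

If $\gamma$ is bounded, (\ref{e2}) shows that $F$, and hence $\Psi$, is square integrable. Since $\ell\to0$, both sufficiency statements now follow from Theorem 1.

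For necessity we may suppose that the unboundedness occurs as $b\to\beta$. We shall fix any $a$ close enough to $\alpha$ and produce a divergence as $b\to\beta$. Doing this for a sequence of values $a\to\alpha$, with $b$ close enough to $\beta$ for each, gives the required admissible sequence. Constants may now depend on $a$.

Let $E_a={\rm diag}(\Sigma_-(a)^{-1},0)$. The matrix $v^\dagger E_av$ is a principal block of $\Sigma_-(a)^{-1}$, and so is positive definite. For $a$ close to $\alpha$ the corresponding $C$ is at least $\frac12v^\dagger E_av$. Hence $T+E_a$ is invertible.

(i) Take Dirichlet walls. As $b\to\beta$ we have $E\to E_a$, so by (\ref{detT}) $\Delta/g$ has a non-zero limit. Let $f$ have unit norm and compact support in $[c_+,\beta)$. Then (\ref{res}) gives
\[
\ip{f}{L^{-1}f}\to q(f)+\ip{f}{F}(T+E_a)^{-1}\ip{F}{f}\ \ge\ \tfrac12q(f)-K ,
\]
where we have used (\ref{e2}) with $\delta$ small, and $K$ does not depend on $f$. Without a gap, $q(f)$ can be made arbitrarily large. Thus $\|L^{-1}\|\to\infty$, that is, $\lambda_1\to0$.

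Also, $L^{-1}$ differs by an operator of rank at most $2r$ from $G_E$, of which $G_0$ is a direct summand. Its $j$th singular value is therefore at least the $(j+2r)$th singular value of $G_0$. So $\lambda_2,\dots,\lambda_k$ stay bounded, and $|\Delta'/g|\to\infty$.

(ii) Choose $b\to\beta$ along a sequence on which $\sigma=\sigma(\theta)\to\infty$. Take $E=sE_a$ with $-1\le s\le1$, which satisfies (\ref{adm}) with $\kappa=1$. By (\ref{detT}) and (\ref{res}),
\[
\varphi(s)\equiv\Delta^\theta/g=K_0\det\begin{pmatrix}T+E&\ip{F_E}{\theta}\\ -\ip{\theta}{F_E}&\ip{\theta}{G_E\theta}\end{pmatrix}.
\]
This is a polynomial in $s$ of degree at most $2r+k$. At $s=0$ we have $C=0$ and $U=\ip{\theta}{\Psi}$. For $a$ close to $\alpha$ this $U$ has an invertible limit as $b\to\beta$, so $\varphi(0)$ has a non-zero limit. Differentiating (\ref{exact}) at $s=0$ gives
\begin{equation}\label{deriv}
\frac{\varphi'}{\varphi}=\frac{\rho'}{\rho}+2\,{\rm Re\,tr}\,(U^{-1}U')
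+{\rm tr}\big(v^\dagger E_av\;U^{-1}S(U^\dagger)^{-1}\big),
\end{equation}
where
\[
U'=-\ip{\theta}{Z}E_av-\ip{\theta}{F}RE_av,\qquad
S=\ip{\theta}{(G_0+G_{\rm out})\theta}+\ip{\theta}{F}R\ip{F}{\theta}.
\]
Neither $\rho'/\rho$ nor $\ip{\theta}{Z}E_a$ depends on $b$, and (\ref{e2}) gives $\ip{\theta}{F}=o(\sigma^{1/2})$. So the first two terms of (\ref{deriv}) are $o(\sigma)$. Up to $o(\sigma)$, $S$ is a non-negative matrix of trace $\sigma$. The last term of (\ref{deriv}) therefore exceeds a positive multiple of $\sigma$, and $|\varphi'(0)|\to\infty$.

All norms on polynomials of fixed degree are equivalent, so $\max_{|s|\le1}|\varphi(s)|\to\infty$. We can choose $s$ near the maximum while avoiding the finitely many zeros of $\det(T+sE_a)$. This completes the proof.

\subsection{Summary}

In practice one proceeds as follows.
\begin{enumerate}
\item Find the principal solutions $X_\pm=(\Psi,\Phi_\pm)$, and from them $W$ and $Z_\pm$.
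\item Choose walls which satisfy (\ref{adm}), and read off $g$ from (\ref{g}).
\item If there is no gap, arrange that $\ell\gamma\to0$ or $\ell\sigma\to0$, or use constraints of compact support.
\item Apply (\ref{lim1}) or (\ref{lim2}).
\item Treat the reference operator $\hat L$ in the same way. If it has no zero modes and the walls are admissible for it, then $\hat\Delta/\hat g\to\det\hat W$ by (\ref{schur}) and (\ref{rho}).
\end{enumerate}
The appendix gives conditions under which $g/\hat g\to1$. The walls then drop out altogether, and
\begin{equation}\label{ratio}
\frac{{\det}'L}{\det\hat L}\to\det\ip{\Psi}{\Psi}_I\,\frac{\det W}{\det\hat W}.
\end{equation}

\section{Specific examples}

\subsection{Compact intervals}

On a fixed compact interval one can allow any self-adjoint conditions $(M,N)$, and any perturbation of them. This case is elementary and overlaps with Refs.~\cite{km,ffg}. We include it to complete the answer to the question of Ref.~\cite{mt}.

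Let $\Psi$ now be a basis of the kernel of this boundary value problem, and complete it to a fundamental system $H=(\Psi,\Phi)$. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, self-adjointness means that $(M,N)$ has rank $2r$ and $MJM^\dagger=NJN^\dagger$. So there is a unique $2r\times k$ matrix $\eta$, of rank $k$, with $\bm\Psi(a)=JM^\dagger\eta$ and $\bm\Psi(b)=-JN^\dagger\eta$. Green's identity becomes $\ip{\Psi}{Lu}=\eta^\dagger{\cal B}u$ for every $u$. In particular the $2r-k$ independent columns of ${\cal B}\Phi$ span the orthogonal complement of those of $\eta$.

Let $\Psi_\lambda$ solve $L\Psi_\lambda=\lambda\Psi_\lambda$ with the same initial data as $\Psi$. Then ${\cal B}\Psi_\lambda=O(\lambda)$ and $\eta^\dagger{\cal B}\Psi_\lambda=\lambda\ip{\Psi}{\Psi}+O(\lambda^2)$. Modulo the columns of ${\cal B}\Phi$, therefore, ${\cal B}\Psi_\lambda=\lambda\eta(\eta^\dagger\eta)^{-1}\ip{\Psi}{\Psi}+O(\lambda^2)$. If $\Delta(\lambda)$ denotes (\ref{Delta}) for $L-\lambda$, it follows that
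\begin{equation}\label{compact}
\lim_{\lambda\to0}\frac{\Delta(\lambda)}{(-\lambda)^k}
=(-1)^k\det\ip{\Psi}{\Psi}\,\frac{\det(\eta,{\cal B}\Phi)}{\det(\eta^\dagger\eta)\,\det\bm H(a)}\ne0 .
\end{equation}

Now take any $(M_n,N_n)\to(M,N)$, self-adjoint or not. The entire functions $\Delta_n(\lambda)$, whose zeros are the perturbed eigenvalues, converge locally uniformly to $\Delta(\lambda)$. By Hurwitz's theorem exactly $k$ of these zeros $\lambda_j$ tend to $0$. The quotient $\Delta_n(\lambda)/\prod_j(\lambda_j-\lambda)$ converges to $\Delta(\lambda)/(-\lambda)^k$ on a small circle about the origin, and hence at its centre. So every boundary perturbation gives (\ref{compact}).

For a real scalar problem with $P=w=1$, one zero mode $\psi$ and Dirichlet conditions, (\ref{compact}) equals $-\ip{\psi}{\psi}/\dot\psi(a)\dot\psi(b)$. This is the result of Ref.~\cite{mt}, where $L$ has the opposite sign.

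\subsection{Massive ends}

The quartic instanton of Ref.~\cite{mt} leads, for infinite period, to $L=-d^2/dt^2+1-6\,{\rm sech}^2t$. The zero mode is $\psi=\sqrt2\,{\rm sech}\,t\tanh t\simeq\pm2\sqrt2\,e^{-|t|}$, with $\ip{\psi}{\psi}_I=\frac43$, and there is a gap.

For $\hat L=-d^2/dt^2+1$ take $\hat X_\pm=\pm2\sqrt2\,e^{\mp t}$, which match $\psi$ at the two ends. Then $\hat W=-16$, and (\ref{ratio}) gives the known value $-\frac1{12}$. By the appendix this holds for Dirichlet, Neumann, periodic, twisted and repulsive Robin conditions alike, at whatever rates the two walls recede.

\subsection{Massless ends}

Let $I=\mathbb R$ and $P=w=1$, with $r$ arbitrary. Suppose only that
\begin{equation}\label{hardy}
Q(t)\ge-\big(\tfrac14-\delta\big)\,t^{-2}
\end{equation}
for large $|t|$ and some $\delta>0$. This allows any mixture of massive channels, Goldstone channels and inverse-square tails. Choose $c_\pm$ in the region where (\ref{hardy}) holds.

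By Hardy's inequality the Dirichlet operator on the outer pieces is at least $\delta/t^2$. Inverting, and letting the walls recede with $f$ fixed, gives $q(f)\le\delta^{-1}\int t^2|f|^2$. Hence $\gamma=O(\max(|a|,b)^2)$.

To estimate $\ell$, take $\xi\in\mathbb C^k$ and let $\tilde\xi=(\xi,0)\in\mathbb C^r$. Apply (\ref{cs}) with $\tau=b$, taking $h=(2/b)\dot\Sigma_+^{-1}\tilde\xi$ on $[b/2,b]$ and $h=0$ elsewhere. This gives
\[
\tilde\xi^\dagger\Sigma_+(b)^{-1}\tilde\xi\le\frac4{b^2}\int_{b/2}^b|\Psi\xi|^2dt ,
\]
and there is a similar bound at $a$. For normalisable zero modes, then, $\ell=o(\min(|a|,b)^{-2})$. Since $\sigma(\Psi)\le\gamma\,{\rm tr}\ip{\Psi}{\Psi}_I$, Theorem 1 has the following consequence.

\emph{Under (\ref{hardy}), with normalisable zero modes, both (\ref{lim1}) and (\ref{lim2}) with $\theta=\Psi$ hold along every admissible sequence for which $|a|/b$ stays between two positive constants. If $\int t^2|\Psi|^2<\infty$, this restriction is not needed for (\ref{lim2}).}

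For (\ref{ex}) with $\nu>1$ and such Dirichlet boxes we obtain $\Delta'\sim\Gamma(|a|b)^{\nu+1/2}/4\nu^2$. At $\nu=\frac52$ and $a=-b$ this is $\pi b^6/50$, in agreement with Ref.~\cite{agsu}. By Theorem 2(i), however, other Dirichlet boxes make $\Delta'/g$ diverge.

For tails $|t|^{1/2-\nu}$, (\ref{q}) shows that $\sigma(\psi)$ is bounded exactly when $\nu>2$. So among minima of the form $x^{2n}$, only $n=1$ makes $\Delta'/g$ independent of the regularisation, and only $n=1$ and $n=2$ make $\Delta^\psi/g$ so.

\subsection{Non-normalisable zero modes}

When $\ip{\Psi}{\Psi}_I$ diverges, it is tempting to replace it by the norm in the box. This is wrong even for symmetric boxes. For (\ref{ex}) with $0<\nu<1$ and Dirichlet walls at $\pm b$, we show in the appendix that
\begin{equation}\label{reson}
\frac{\Delta'}{g\ip{\psi}{\psi}}\to\frac{4\nu(1-\nu)}{j^2},\qquad
\frac{\Delta^\psi}{g\ip{\psi}{\psi}^2}\to\frac{\nu}{2-\nu},
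\end{equation}
where $j$ is the first positive zero of the Bessel function $J_{-\nu}$. For the free operator, $\nu=\frac12$, these limits are $4/\pi^2$ and $1/3$. Constraints of compact support produce no such factor.

\section{Conclusions}

We have shown that cutting off a singular problem is itself a boundary perturbation, namely $T\to T+E$. This leads to the single formula (\ref{main}) for any number of components and zero modes. It also gives exact criteria for independence of the regularisation, and these differ for the two usual ways of extracting the zero modes. Constraints of compact support are always safe.

The results are confined to self-adjoint systems of second order and to walls satisfying (\ref{adm}). They concern the Gaussian determinant only. For flat minima the tunnelling amplitude also involves non-Gaussian fluctuations in the vacuum \cite{agsu}, which we have not considered. The identities (\ref{detT}) and (\ref{res}) have operator-valued counterparts for partial differential operators, and it would be interesting to know whether Theorem 2 extends to them.

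\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We first give a test for (\ref{adm}). Write $u_0=(u(a),u(b))$ and $\partial u=(-P\dot u(a),P\dot u(b))$. Consider the conditions
\[
u_0\in{\cal V},\qquad \partial u+\Theta u_0\perp{\cal V},
\]
where ${\cal V}$ is a subspace of $\mathbb C^{2r}$ and $\Theta\ge0$. They include Dirichlet, Neumann, periodic, twisted and repulsive Robin conditions.

Let $Z_0={\rm diag}(Z_-(a),Z_+(b))$, and let $\Lambda=(\partial Z)Z_0^{-1}$, which is Hermitian. The Wronskian relations give $u_0=Z_0(\eps x+z)$ and $\partial u=\Lambda u_0-(Z_0^\dagger)^{-1}x$. If $\Lambda>0$, solving the boundary conditions for $u_0$ yields
\[
E=\eps-Z_0^{-1}(\Lambda+\Theta)_{\cal V}^{-1}(Z_0^\dagger)^{-1}.
\]
Here the inverse is that of the compression to ${\cal V}$, extended by zero, and it lies between $0$ and $\Lambda^{-1}$. Suppose that, for some $c>0$,
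\begin{equation}\label{test}
\pm Z_\pm^\dagger P\dot Z_\pm\ge c\,\Sigma_\pm
\end{equation}
near the two ends. Then $Z_0^\dagger\Lambda Z_0\ge c\,\eps^{-1}$, and so $(1-1/c)\eps\le E\le\eps$. This is (\ref{adm}). The ratio $\pm Z_\pm\dot Z_\pm/\Sigma_\pm$ tends to $\frac12$ for both operators of section V\,B, and to $(2\nu+1)/4\nu$ for (\ref{ex}). So (\ref{test}) holds in these cases.

Let $\Pi$ be the orthogonal projection onto ${\cal V}$, and write ${\cal B}u=(1-\Pi)u_0+\Pi(\partial u+\Theta\Pi u_0)$. Then $\det A_Z=\det Z_0\,\det(\Lambda+\Theta)_{\cal V}$. For real solutions, therefore, $g/\hat g\to1$ for all these boundary conditions whenever $\det\hat Z_0/\det Z_0\to1$ and $\Lambda^{-1/2}\hat\Lambda\Lambda^{-1/2}\to1$. Both limits hold in section V\,B, where $Z_\pm$ and $\hat Z_\pm$ are asymptotic to $\pm e^{|t|}/4\sqrt2$, and $\Lambda,\hat\Lambda\to1$.

It remains to derive (\ref{reson}). For $0<\nu<1$ we have $m(t)\sim t^{2-2\nu}/(2-2\nu)$, $\eps_\pm\sim2\nu b^{-2\nu}$ and $\ip{\psi}{\psi}=2m(b)$. By symmetry (\ref{exsplit}) becomes
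\[
\Delta^\psi/g=4\eps_+\int_0^bm^2\,dy\sim4m(b)^2\,\frac{\nu}{2-\nu},
\]
which is the second limit.

The lowest eigenfunction is even. So $1/\lambda_1$ is the norm of the operator on $[0,b]$ with kernel $\psi(s)\psi(t)[y(b)-y(\max(s,t))]$. Rescale the interval to $[0,1]$ and divide the operator by $b^2$. The function $b^{\nu-1/2}\psi(bs)$ tends to $s^{1/2-\nu}$ in $L^2(0,1)$, and the bracket divided by $b^{2\nu}$ converges boundedly. Hence the kernel converges in Hilbert--Schmidt norm to
\[
(st)^{1/2-\nu}\,\frac{1-\max(s,t)^{2\nu}}{2\nu}.
\]
This is the Green's function of $-d^2/ds^2+(\nu^2-\frac14)/s^2$, with $u(1)=0$ and no $s^{1/2+\nu}$ term at the origin. Its lowest eigenfunction is $s^{1/2}J_{-\nu}(js)$, so $b^2\lambda_1\to j^2$. The first limit in (\ref{reson}) now follows from (\ref{exdet}).

\begin{thebibliography}{99}
\bibitem{gy} I. M. Gel'fand and A. M. Yaglom, J. Math. Phys. {\bf 1}, 48 (1960).
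\bibitem{For} R. Forman, Invent. Math. {\bf 88}, 447 (1987).
\bibitem{mt} A. J. McKane and M. B. Tarlie, J. Phys. A {\bf 28}, 6931 (1995); cond-mat/9509126.
\bibitem{km} K. Kirsten and A. J. McKane, Ann. Phys. {\bf 308}, 502 (2003); J. Phys. A {\bf 37}, 4649 (2004).
\bibitem{ffg} G. M. Falco, A. A. Fedorenko and I. A. Gruzberg, J. Phys. A {\bf 50}, 485201 (2017); arXiv:1703.07329.
\bibitem{les} M. Lesch, Math. Nachr. {\bf 194}, 139 (1998).
\bibitem{fps} G. Fucci, M. Piorkowski and J. Stanfill, arXiv:2409.06922.
\bibitem{col} S. Coleman, {\it Aspects of Symmetry} (Cambridge University Press, 1985), Chap. 7.
\bibitem{dk} G. V. Dunne and H. Min, Phys. Rev. D {\bf 72}, 125004 (2005); G. V. Dunne and K. Kirsten, J. Phys. A {\bf 39}, 11915 (2006).
\bibitem{afs} A. Andreassen, W. Frost and M. D. Schwartz, Phys. Rev. D {\bf 97}, 056006 (2018).
\bibitem{sy} Y. Shoji and M. Yamaguchi, arXiv:2504.10099.
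\bibitem{agsu} R. Aziz, H. Geng, T. Sch\"afer and M. \"Unsal, arXiv:2611.19761.
\bibitem{har} P. Hartman, {\it Ordinary Differential Equations} (Wiley, 1964), Chap. XI, Sec. 10.
\bibitem{cgn} S. Clark, F. Gesztesy and R. Nichols, arXiv:1401.1285.
\bibitem{bfk} D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. {\bf 107}, 34 (1992).
\bibitem{mm} J. M\"uller and W. M\"uller, Duke Math. J. {\bf 133}, 259 (2006); math/0411634.
\end{thebibliography}
\end{document}
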